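\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\A{\mathbf{A}}
\def\P{\mathbf{P}}
\def\Q{\mathbf{Q}}
\def\K{\mathcal{K}}
\def\U{\mathcal{U}}
\def\HH{\mathcal{H}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\def\dist{\operatorname{dist}}
\def\Ker{\operatorname{Ker}}

\title[Bifurcation from infinity without resonance conditions]{Bifurcation from infinity on $\R^N$ without parity or resonance conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

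\begin{document}

\begin{abstract}
We consider the equation $-\Delta u+V(x)u=\lambda u+f(x,u)$ on $\R^N$, where $V$ is form-bounded and $f$ is a Carath\'eodory function, sublinear at infinity. Every isolated eigenvalue of finite multiplicity $k$ is shown to be a point of bifurcation from infinity, provided that for large $|x|$ the slopes $f(x,s)/s$ cannot shift it into the essential spectrum. This proviso is void if $f$ is dominated by an $L^2$ function. No parity, Lipschitz, Landesman--Lazer or sign condition is needed, and the eigenvalue may lie in a spectral gap. For every large prescribed mass we obtain two solutions, and $k$ pairs if $f$ is odd. Below the essential spectrum, bifurcation already follows from a one-sided bound on the primitive of $f$, and this bound is sharp.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns large real-valued weak solutions of
\begin{equation}\label{eq}
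-\Delta u+V(x)u=\lambda u+f(x,u),\qquad u\in H^1(\R^N),\ \lambda\in\R,
\end{equation}
where $N\geq1$. The question is from which eigenvalues of the linear part such solutions emerge.

\begin{definition}
We call $\lambda_0\in\R$ a point of \emph{bifurcation from infinity} if \eqref{eq} has solutions $(\lambda_n,u_n)$ with $\lambda_n\to\lambda_0$ and $\|u_n\|_{H^1}\to\infty$.
\end{definition}

Degree theory detects such points at eigenvalues of odd multiplicity \cite{Kras,Rab}. For gradient operators one expects the multiplicity to be irrelevant. This is so for bifurcation from zero, by the theorems of Krasnoselskii \cite{Kras}, B\"ohme \cite{Bohme} and Marino \cite{Marino}. Toland \cite{Toland} obtained a counterpart at infinity for set contractions that are asymptotically linear in the sense of Fr\'echet; see also Schmitt and Wang \cite{SW}.

On $\R^N$ the essential spectrum is present, and a superposition operator is in general asymptotically linear only in the weaker sense of Hadamard. Genoud \cite{Genoud} treated the principal eigenvalue. Stuart \cite{Stuart} proved bifurcation at eigenvalues of odd multiplicity that are far enough from the essential spectrum, and showed that it can fail otherwise. Kryszewski and Szulkin \cite{KS} require the Lipschitz constant of $f$ to be less than the distance from $\lambda_0$ to the essential spectrum. They reach even multiplicities when, in addition, $f$ is bounded and satisfies a Landesman--Lazer or a sign condition.

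\'Cwiszewski and Kryszewski \cite[Theorem 1.4]{CK} consider Kato--Rellich potentials and nonlinearities of Lipschitz type with $|f(x,s)|\leq m(x)$, $m\in L^2$. They prove bifurcation at an isolated eigenvalue in two cases: if its multiplicity is odd, or if it lies below the asymptotic bottom of the potential and a Landesman--Lazer or a sign condition holds. Later Li and Wang \cite{LW} found three solutions for $\lambda$ on one side of an eigenvalue, again under a Landesman--Lazer type condition and with a small Lipschitz constant. For related existence results on standing waves see \cite{CKo1,CKo2}. We shall show that for bifurcation from infinity the resonance conditions can be dropped altogether.

We assume throughout that $V$ is real and measurable and that, for some $a\in[0,1)$ and $b\geq0$,
\begin{equation}\label{V}
\int_{\R^N}|V|u^2\,dx\leq a\|\nabla u\|_2^2+b\|u\|_2^2,\qquad u\in H^1.
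\end{equation}
Then $\A:=-\Delta+V$ is defined by its quadratic form as a self-adjoint operator in $L^2$, bounded below and with form domain $H^1$. Its essential spectrum is denoted by $\sigma_e(\A)$. Let $\K$ be the vector space of measurable functions $W$ for which $u\mapsto|W|^{1/2}u$ is a compact operator from $H^1$ to $L^2$. The nonlinearity $f\colon\R^N\times\R\to\R$ is a Carath\'eodory function such that, for a.e.\ $x$,
\begin{gather}
|f(x,s)|\leq m(x)+(L+l(x))|s|\quad\text{for all }s\in\R,\label{f1}\\
f(x,s)/s\to0\quad\text{as }|s|\to\infty,\label{f2}
\end{gather}
where $L\geq0$, $0\leq m\in L^2$ and $0\leq l\in\K$. We put $F(x,s):=\int_0^sf(x,t)\,dt$.

\begin{remark}\label{class}
Bounded functions with bounded support belong to $\K$ by Rellich's theorem. By approximation and the H\"older and Sobolev inequalities, so do bounded functions vanishing at infinity and functions in $L^p$ with $\max\{1,N/2\}<p<\infty$. Every $V\in L^\infty+\K$ satisfies \eqref{V}. This includes the potentials of \cite{CK}, and also the Coulomb potential in $\R^3$, which is not admitted there. If $V\in\K$, then $\sigma_e(\A)=[0,\infty)$ by Weyl's theorem \cite[Section XIII.4]{RS}. A nonzero bounded limit in \eqref{f2} can be absorbed into $V$.
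\end{remark}

In view of Stuart's examples, some relation between $f$, $\lambda_0$ and $\sigma_e(\A)$ is indispensable. We use either of the following two. Inequalities are meant for a.e.\ $x$ and all $s$. Since $m$ and $l$ may be enlarged, we use the same functions as in \eqref{f1}.

The \emph{sector condition} asks for $\beta_+,\beta_-\geq0$ such that, for both signs,
\begin{equation}\tag{SC}
[\lambda_0-\beta_-,\lambda_0+\beta_+]\cap\sigma_e(\A)=\emptyset,\qquad
\pm sf(x,s)\leq(\beta_\pm+l(x))s^2+m(x)|s|.
\end{equation}
The \emph{primitive condition} asks for $\beta_+\geq0$ such that
\begin{equation}\tag{PC}
\lambda_0+\beta_+<\inf\sigma_e(\A),\qquad 2F(x,s)\leq(\beta_++l(x))s^2+2m(x)|s|.
\end{equation}

One instance of (PC) deserves its own name. Suppose that
\begin{equation}\label{g}
g\in C(\R),\quad g(0)=0,\quad g'(0)\text{ exists},\quad g(s)/s\to0\text{ as }|s|\to\infty,
\end{equation}
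and put $G(s):=\int_0^sg(t)\,dt$ and $\gamma:=\sup_{s\neq0}2G(s)/s^2$. Then $g(s)/s$ is bounded and $\max\{0,g'(0)\}\leq\gamma<\infty$. The \emph{asymptotically autonomous case} is the one in which, for such a $g$,
\begin{equation}\tag{AC}
V\in\K,\qquad|f(x,s)-g(s)|\leq m(x)+l(x)|s|,\qquad\lambda_0+\gamma<0.
\end{equation}
It implies (PC) with $\beta_+=\gamma$.

Each of these conditions gives $\lambda_0\notin\sigma_e(\A)$. Let $\P$ be the $L^2$-orthogonal projection onto the finite-dimensional space $\Ker(\A-\lambda_0)$, and let
\[
E(u):=\frac12\int_{\R^N}(|\nabla u|^2+Vu^2)\,dx-\int_{\R^N}F(x,u)\,dx.
\]

\begin{theorem}\label{main}
Assume \eqref{V}--\eqref{f2}. Let $\lambda_0$ be an eigenvalue of $\A$ of multiplicity $k$, and let {\rm(SC)} or {\rm(PC)} hold. Then $\lambda_0$ is a point of bifurcation from infinity. More precisely, for every $\eps\in(0,1)$ there is $\rho_\eps>0$ such that the following holds for all $\rho\geq\rho_\eps$.

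{\rm(i)} Problem \eqref{eq} has a solution $(\lambda,u)$ with
\begin{equation}\label{loc}
|\lambda-\lambda_0|\leq\eps,\qquad\|u-\P u\|_{H^1}\leq\eps\rho,\qquad(1-\eps)\rho\leq\|u\|_2\leq\rho.
\end{equation}

{\rm(ii)} Under {\rm(SC)} or {\rm(AC)} there are at least two solutions satisfying \eqref{loc} and
\begin{equation}\label{mass}
\|u\|_2=\rho,\qquad|E(u)-\tfrac12\lambda_0\rho^2|\leq\eps\rho^2.
\end{equation}
If, moreover, $f$ is odd in $s$, there are at least $k$ pairs $(\lambda,\pm u)$ of such solutions.
\end{theorem}

Taking $\beta_\pm=0$ and using the converse proved in Theorem \ref{nec}, we get a complete description of the bifurcation points outside $\sigma_e(\A)$, in a setting which contains that of \cite{CK}.

\begin{corollary}\label{cor}
Assume \eqref{V}, \eqref{f2} and $|f(x,s)|\leq m(x)+l(x)|s|$. A number $\lambda_0\notin\sigma_e(\A)$ is a point of bifurcation from infinity if and only if it is an eigenvalue of $\A$. In that case all the assertions of Theorem \ref{main} hold.
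\end{corollary}

\begin{remark}
(1) Corollary \ref{cor} with $l=0$ contains both parts of \cite[Theorem 1.4]{CK}. It removes the parity assumption, the Landesman--Lazer and sign conditions, the Lipschitz condition, and the requirement that an eigenvalue of even multiplicity lie below the asymptotic bottom of $V$.

(2) If $f$ has a Lipschitz constant $\beta<\dist(\lambda_0,\sigma_e(\A))$ with respect to $s$, then (SC) holds with $\beta_\pm=\beta$. Hence \cite[Theorem 1.4]{KS} remains true without its boundedness and resonance hypotheses $(f_4)$--$(f_6)$. Condition (SC) itself does not restrict the Lipschitz constant.

(3) Condition (PC) even lets $\lambda_0+f(x,s)/s$ go arbitrarily deep into the essential spectrum. For example, let $g(s)=s\phi(s^2)$, where $\phi\geq0$ is continuous and supported in $[1,2]$. Then $\gamma\leq\int\phi$, whereas $\sup g(s)/s=\max\phi$. The threshold $\lambda_0+\gamma=0$ is exact for every odd $g$ when $N=1$ and $V$ is bounded with compact support (Proposition \ref{sharp}). The number two in (ii) is optimal as well (Remark \ref{two}).

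(4) We do not claim that the solutions form a continuum, as they do for odd multiplicity in \cite{Stuart,KS,CK}. Also, we count solutions of fixed mass, not solutions with fixed $\lambda$ as in \cite{LW}.

(5) The proofs in \cite{KS,CK} compare indices on the two sides of $\lambda_0$, and the resonance conditions supply compactness as $\lambda$ crosses $\lambda_0$. We instead fix the norm and recover $\lambda$ as a Lagrange multiplier, as in \cite{Kras,Bohme,Marino}; for $L^2$ constraints in spectral gaps see \cite{BES}. The main step is to extend the constrained functional from a neighbourhood of the sphere of eigenfunctions to a cylinder over that sphere, and to prove estimates which force the relevant Palais--Smale sequences back into the neighbourhood. This replaces the Lyapunov--Schmidt reduction, which is not available under our hypotheses.
\end{remark}

Let us state what this means for the Schr\"odinger equation
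\begin{equation}\label{nls}
i\psi_t=-\Delta\psi+V(x)\psi-f(x,|\psi|)\psi/|\psi|,
\end{equation}
where $f$ is odd in $s$ and the last term is $0$ where $\psi=0$. The next result extends \cite[Theorem 1.6]{CK}.

\begin{corollary}
Assume \eqref{V}--\eqref{f2}, and let $\lambda_0$ be an eigenvalue of multiplicity $k$ satisfying {\rm(SC)} or {\rm(AC)}. For all large $\rho$, equation \eqref{nls} has $k$ standing waves $e^{-i\lambda t}u(x)$ of mass $\|u\|_2^2=\rho^2$, no two of which differ by a constant phase. They can be chosen so that $\lambda\to\lambda_0$ and $E(u)/\rho^2\to\lambda_0/2$ as $\rho\to\infty$.
\end{corollary}

\begin{proof}
Since $f$ is odd, each solution of \eqref{eq} gives a standing wave. Two real profiles that differ by a constant phase agree up to sign. So Theorem \ref{main} (ii) gives the claim.
\end{proof}

For instance, let $N=3$, $V=-1/|x|$ and $f(x,s)=W(x)s/(1+s^2)$, where $W\in\K$ has any size and sign. For each large mass we obtain $n^2$ standing waves near the hydrogen level $-1/(4n^2)$.

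Section 2 contains notation and a minimax principle. In Section 3 we construct the functional on the cylinder and study its geometry and compactness. Section 4 gives necessary conditions and the sharpness statements. Theorem \ref{main} is proved in Section 5.

\section{Preliminaries}

We write $L^p$ and $H^k$ for the real Lebesgue and Sobolev spaces on $\R^N$, and $\|\cdot\|_2$, $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2$. Integrals are taken over $\R^N$. The characteristic function of $\{|x|>R\}$ is $\chi_R$, and $[u]_R:=\|\chi_Ru\|_2$.

\subsection{A minimax principle on a cylinder}
Let $S$ be the unit sphere of a Euclidean space of dimension $k\geq1$, and let $X=X_-\oplus X_+$ be an orthogonal splitting of a separable real Hilbert space. Fix finite-dimensional subspaces $X_-^1\subset X_-^2\subset\dots$ of $X_-$ with dense union, taking $X_-^n=X_-$ if $\dim X_-<\infty$. Give $M_n:=S\times(X_-^n\oplus X_+)$ the product metric. For $J\in C^1(S\times X)$ let $J_n:=J|_{M_n}$.

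We call $(\xi_i,w_i)$ a \emph{Palais--Smale sequence of type} $(c,\xi)\in\R\times S$ if, for some $n_i\to\infty$,
\[
(\xi_i,w_i)\in M_{n_i},\qquad J(\xi_i,w_i)\to c,\qquad\|J_{n_i}'(\xi_i,w_i)\|\to0,\qquad\xi_i\to\xi.
\]

The following is a variant of the cup-length saddle point theorems of Conley and Zehnder \cite{CZ}, Liu \cite{Liu}, Szulkin \cite{Sz} and Fournier, Lupo, Ramos and Willem \cite{FLRW}, with minimax values defined as by Viterbo \cite{Vit}. The method is theirs. We include the proof because we need a version that allows symmetry and assumes no compactness.

\begin{proposition}\label{minimax}
Let $J\in C^1(S\times X)$ and suppose that, for some $c_*,\delta>0$,
\begin{equation}\label{saddle}
\pm J(\xi,w)\geq c_*\|w\|^2-\delta\qquad\text{for }\xi\in S,\ w\in X_\pm.
\end{equation}
Let $Z$ be the set of $(c,\xi)\in[-\delta,\delta]\times S$ for which a Palais--Smale sequence of type $(c,\xi)$ exists. Then $Z$ has at least two elements. If $J$ is even, that is $J(-\xi,-w)=J(\xi,w)$, then $Z$ has at least $2k$ elements.
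\end{proposition}

\begin{proof}
We may suppose that $Z$ is finite. First let $k\geq2$. We use singular cohomology with $\mathbb Z_2$ coefficients. For the first assertion let $\Gamma=\{1\}$, $\nu=1$, and let $\alpha$ generate $H^{k-1}(S)$. For the second let $\Gamma=\{\pm1\}$ act by multiplication, let $\nu=k-1$, and let $\alpha$ generate $H^1(S/\Gamma)=H^1(\R P^{k-1})$. In both cases $\alpha$ has positive degree and $\alpha^\nu\neq0$. It suffices to show that $Z$ has at least $(\nu+1)|\Gamma|$ elements. For invariant sets put $\HH^*(Y,Y'):=H^*(Y/\Gamma,Y'/\Gamma)$. The pull-back of $\alpha$ to $\HH^*(M_n)$ is again called $\alpha$.

\emph{Step 1: minimax values.} The space $(S\times X_-^n)/\Gamma$ is a vector bundle of finite rank over $S/\Gamma$. Pull its Thom class back by the projection along $X_+$ to a class
\[
\omega\in\HH^*\bigl(M_n,M_n\setminus(S\times X_+)\bigr),
\]
and put $\omega_j:=\alpha^j\smile\omega$ for $0\leq j\leq\nu$. Multiplication by the Thom class is injective on the cohomology of the base \cite[Theorem 10.2]{MS}. Hence $\omega_j$ has nonzero restriction to $(S\times D,S\times\partial D)$ for every closed ball $D\subset X_-^n$ about $0$. (If $X_-^n=\{0\}$, then $\omega=1$ and $\partial D=\emptyset$.)

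Let $O^t:=\{J_n<t\}$ and $O:=O^{-\delta-1}$. By \eqref{saddle}, $O^t$ misses $S\times X_+$ if $t\leq-\delta$. So we can define
\[
c_j^n:=\inf\{t\geq-\delta-1:\ \omega_j|_{(O^t,O)}\neq0\},
\]
and $c_j^n\geq-\delta$. The restriction is nonzero for all $t>c_j^n$. If $t>\delta$ and $D$ is large, then $(S\times D,S\times\partial D)\subset(O^t,O)$ by \eqref{saddle}. Thus $c_j^n\leq\delta$. Choose a subsequence of the indices $n$ along which $c_j^n\to c_j\in[-\delta,\delta]$ for every $j$.

\emph{Step 2: deformation.} Fix $j$, and put $c:=c_j$ and $\Xi:=\{\xi:(c,\xi)\in Z\}$. This set is finite and invariant. Choose $r\in(0,1]$ so that the open geodesic balls of radius $2r$ about its points are pairwise disjoint. Let
\[
\U_r:=\{(\xi,w)\in M_n:\dist(\xi,\Xi)<r\},
\]
which is empty if $\Xi$ is. The projection of $\U_{2r}$ to $S/\Gamma$ is a disjoint union of open contractible sets, so $\alpha$ vanishes on $\U_{2r}$.

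By the definition of $Z$ and the compactness of $S$, there is $\kappa\in(0,1)$ such that for all large $n$
\[
\|J_n'\|\geq\kappa\quad\text{on the closed set }C_n:=\{z\in M_n\setminus\U_r:|J(z)-c|\leq\kappa\}.
\]
Put $\eps:=\kappa r/4$, and fix such an $n$ with $|c_i^n-c_i|<\eps$ for all $i$. A partition of unity, followed by averaging over $\Gamma$, gives an equivariant locally Lipschitz vector field $v$ on $M_n$ with $\|v\|\leq1$ and $J_n'v\leq0$ everywhere, and $J_n'v\leq-\kappa/2$ on $C_n$. Its flow $\phi_t$ is global and, for $t\geq0$, maps each sublevel set into itself.

Let $z\in O^{c+\eps}$. If $\phi_t(z)\in\U_r$ for some $t\in[0,r]$, then $\phi_r(z)\in\U_{2r}$. If not, then $\phi_r(z)\in O^{c-\eps}$, for otherwise the trajectory would stay in $C_n$ and $J$ would drop by at least $\kappa r/2=2\eps$. Hence $\phi_r$ maps $O^{c+\eps}$ into
\[
Y:=O^{c-\eps}\cup\U,\qquad\text{where }\U:=\U_{2r}\cap O^{c+\eps}.
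\]
Since $\phi_r$ is equivariantly homotopic to the identity of $(O^{c+\eps},O)$,
\begin{equation}\label{inj}
\text{the restriction }\HH^*(O^{c+\eps},O)\to\HH^*(Y,O)\text{ is injective.}
\end{equation}

\emph{Step 3: counting.} The class $\omega_j$ vanishes on $(O^{c-\eps},O)$ but not on $(O^{c+\eps},O)$. By \eqref{inj}, $\U\neq\emptyset$. So $\Xi$ is nonempty and has at least $|\Gamma|$ elements.

Suppose $j<\nu$. By exactness, $\omega_j|_{(Y,O)}$ comes from $\HH^*(Y,O^{c-\eps})$ and $\alpha|_Y$ comes from $\HH^*(Y,\U)$. The sets $O^{c-\eps}$ and $\U$ are open and cover $Y$, so the product $\omega_{j+1}|_{(Y,O)}$ comes from $\HH^*(Y,Y)=0$. Now \eqref{inj} gives $c_{j+1}^n\geq c+\eps$, whence $c_{j+1}>c_j$. Thus $c_0<\dots<c_\nu$, and each of these values contributes at least $|\Gamma|$ elements to $Z$.

If $k=1$, replace $S$ by either of its two points and repeat the argument with $\Gamma=\{1\}$ and $\nu=0$; no class $\alpha$ is needed. Each point contributes an element to $Z$.
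\end{proof}

\section{Geometry and compactness properties of the functional}

Throughout this section (SC) or (PC) holds. In the second case we put $\beta_-:=L$. Integrating (SC) or \eqref{f1}, we then have in both cases
\begin{equation}\label{both}
[\lambda_0-\beta_-,\lambda_0+\beta_+]\cap\sigma_e(\A)=\emptyset,\qquad\pm2F(x,s)\leq(\beta_\pm+l(x))s^2+2m(x)|s|.
\end{equation}
Define
\[
\|u\|^2:=\int\bigl(|\nabla u|^2+(V+b+1)u^2\bigr),\qquad q(u,v):=\int\bigl(\nabla u\cdot\nabla v+(V-\lambda_0)uv\bigr),
\]
and $q(u):=q(u,u)$. By \eqref{V}, $\|\cdot\|$ is an equivalent norm on $H^1$ and $\|u\|_2\leq\|u\|$.

Let $X_0:=\Ker(\A-\lambda_0)$, which for the moment may be trivial. Let $X_-$ and $X_+$ be the intersections of $H^1$ with the spectral subspaces of $(-\infty,\lambda_0)$ and $(\lambda_0,\infty)$, and let $X:=X_-\oplus X_+$. The splitting $H^1=X_-\oplus X_0\oplus X_+$ is orthogonal for $\la\cdot,\cdot\ra$, for $q$ and for $\|\cdot\|$. We write
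\[
u=u^-+\P u+u^+,\qquad\Q u:=u^-+u^+,
\]
so $u^\pm$ are spectral components, not positive and negative parts. Since $\lambda_0$ has positive distance from $\sigma(\A)\setminus\{\lambda_0\}$, the form $\pm q$ is equivalent to $\|\cdot\|^2$ on $X_\pm$. Under (PC) the space $X_-$ has finite dimension; under (SC) it need not. Finally, let
\[
\Psi(u):=\int F(x,u),\qquad\Phi(u):=\tfrac12q(u)-\Psi(u)=E(u)-\tfrac12\lambda_0\|u\|_2^2.
\]

\begin{remark}\label{basic}
(1) Let $d:=(1+L+l)^{1/2}$. The operator $u\mapsto du$ is bounded from $H^1$ to $L^2$, and $|f(x,u)|/d\leq m+d|u|$. By dominated convergence along subsequences, $u\mapsto f(\cdot,u)/d$ is continuous from $H^1$ to $L^2$. Hence $\Psi\in C^1(H^1)$, with
\[
\Psi'(u)\vp=\int f(x,u)\vp=\la f(\cdot,u)/d,\,d\vp\ra,
\]
and $\Psi'$ is bounded on bounded sets. A pair $(\lambda,u)$ solves \eqref{eq} exactly when $\Phi'(u)=(\lambda-\lambda_0)\la u,\cdot\ra$.

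(2) If $u_i\rightharpoonup u$ in $H^1$ and $u_i\to u$ a.e., then $\Psi'(u_i)\vp\to\Psi'(u)\vp$ for all $\vp\in H^1$. Indeed, $f(\cdot,u_i)/d$ is bounded in $L^2$ and converges a.e., hence weakly.

(3) If $(u_i)$ is bounded in $H^1$, $\vp_i\rightharpoonup0$ in $H^1$, $z\in L^2$ and $W\in\K$, then
\begin{equation}\label{weak}
\int(|z|+|W||u_i|)|\vp_i|\to0.
\end{equation}
This holds because $\vp_i\to0$ in $L^2_{\rm loc}$ and $|W|^{1/2}\vp_i\to0$ in $L^2$.

(4) If $Y\subset H^1$ is a finite-dimensional subspace, then $\eta_R(Y):=\sup\{[y]_R:y\in Y,\ \|y\|\leq1\}$ is at most $1$ and tends to $0$ as $R\to\infty$.
\end{remark}

The first lemma shows that other eigenvalues in the interval in \eqref{both} do no harm.

\begin{lemma}\label{gap}
There are $c_0,R_0>0$ such that
\[
\pm q(w)-\beta_\pm[w]_R^2\geq c_0\|w\|^2\qquad\text{for }w\in X_\pm,\ R\geq R_0.
\]
\end{lemma}

\begin{proof}
Take $\beta>\beta_+$ with $[\lambda_0,\lambda_0+\beta]\cap\sigma_e(\A)=\emptyset$. Split $w\in X_+$ as $y+z$ according to the spectral intervals $(\lambda_0,\lambda_0+\beta]$ and $(\lambda_0+\beta,\infty)$. Then $q(w)=q(y)+q(z)$ and $[z]_R^2\leq q(z)/\beta$. The component $y$ lies in a fixed finite-dimensional space, so $[y]_R^2\leq t_Rq(y)$ with $t_R\to0$ as $R\to\infty$. By the Cauchy--Schwarz inequality,
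\[
[w]_R^2\leq([y]_R+[z]_R)^2\leq(t_R+1/\beta)\,q(w).
\]
Since $\beta_+(t_R+1/\beta)\to\beta_+/\beta<1$, the claim follows for $X_+$. For $X_-$ argue in the same way with $-q$, a suitable $\beta>\beta_-$, and the intervals $[\lambda_0-\beta,\lambda_0)$ and $(-\infty,\lambda_0-\beta)$.
\end{proof}

\begin{lemma}\label{small}
Let $h\colon\R^N\times\R\to[0,\infty)$ be such that $h(\cdot,u(\cdot))$ is measurable whenever $u$ is. Suppose that, for a.e.\ $x$, $h(x,s)\leq z(x)+W(x)|s|$ for all $s$ and $h(x,s)/s\to0$ as $|s|\to\infty$, where $0\leq z\in L^2$ and $0\leq W\in\K$. Then for every $\eps>0$ there is $C$ such that
\[
\int h(x,u)|\vp|\leq(\eps\|u\|+C)\|\vp\|,\qquad u,\vp\in H^1.
\]
\end{lemma}

\begin{proof}
Put $\tilde h:=W^{-1/2}\max\{h-z,0\}$ where $W>0$, and $\tilde h:=0$ elsewhere. Then $h\leq z+W^{1/2}\tilde h$ and $\tilde h\leq W^{1/2}|s|$. Therefore
\[
\int h(x,u)|\vp|\leq\|z\|_2\|\vp\|_2+\|\tilde h(\cdot,u)\|_2\|W^{1/2}\vp\|_2,
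\]
and $\|\tilde h(\cdot,u)\|_2$ is bounded on bounded subsets of $H^1$. It remains to show that $\|\tilde h(\cdot,u)\|_2/\|u\|\to0$ as $\|u\|\to\infty$.

Let $t_n\to\infty$ and $\|v_n\|=1$. Along a subsequence, $v_n\to v$ weakly in $H^1$ and a.e., while $W^{1/2}v_n$ converges in $L^2$ and is dominated by an $L^2$ function. The functions $\tilde h(x,t_nv_n)/t_n$ are bounded by $W^{1/2}|v_n|$, so they tend to $0$ a.e.\ on $\{v=0\}$. They tend to $0$ a.e.\ on $\{v\neq0\}$ because $|t_nv_n|\to\infty$ there. By dominated convergence they tend to $0$ in $L^2$.
\end{proof}

Under (SC) we shall use the following splitting of $f$. For $s\neq0$ let $\theta(x,s)$ be the point of $[-\beta_-,\beta_+]$ nearest to $f(x,s)/s$, and let $\theta(x,0):=0$. Define $h_R$ by
\begin{equation}\label{split}
f(x,s)=\chi_R(x)\theta(x,s)s+h_R(x,s).
\end{equation}
Since $0\in[-\beta_-,\beta_+]$, conditions (SC) and \eqref{f1} give
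\begin{equation}\label{hR}
|h_R|\leq|f|,\qquad|h_R|\leq m+W_R|s|,\qquad\text{where }W_R:=l+L(1-\chi_R)\in\K.
\end{equation}

\begin{lemma}\label{est}
For every $\eps>0$ there is $C_\eps$ such that the following holds for all $u\in H^1$, with $e(u):=\eps\|u\|^2+C_\eps$:

{\rm(a)} $|\Phi'(u)\xi|\leq\eps\|u\|+C_\eps$ for $\xi\in X_0$ with $\|\xi\|_2=1$;

{\rm(b)} $\pm2\Phi(u)\geq c_0\|u^\pm\|^2-e(u)$ if $u\in X_0\oplus X_\pm$;

{\rm(c)} under {\rm(SC)}, $\Phi'(u)(u^+-u^-)\geq c_0\|\Q u\|^2-e(u)$;

{\rm(d)} under {\rm(PC)}, $2\Phi(u)-2\Phi'(u)u^-\geq c_0\|\Q u\|^2-e(u)$.
\end{lemma}

\begin{proof}
Below, $R\geq R_0$ and $\eps'>0$ are arbitrary, and $C$ depends on them but not on $u$. Each assertion follows by taking $R$ large and $\eps'$ small.

(a) Apply Lemma \ref{small} to $h=\max\{|f|-L\chi_R|s|,0\}$, which is at most $m+W_R|s|$. For a finite-dimensional subspace $Y$ this gives
\begin{equation}\label{findim}
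|\Psi'(u)y|\leq\bigl((L\eta_R(Y)+\eps')\|u\|+C\bigr)\|y\|,\qquad y\in Y.
\end{equation}
Take $Y=X_0$ and note that $\Phi'(u)\xi=-\Psi'(u)\xi$.

(b) Let $h:=|s|^{-1}\max\{\pm2F-\beta_\pm\chi_Rs^2,0\}$ for $s\neq0$, and $h(x,0):=0$. By \eqref{both}, $h\leq2m+(l+\beta_\pm(1-\chi_R))|s|$. By \eqref{f2}, $h/|s|\leq2|F|/s^2\to0$. Lemma \ref{small} with $\vp=u$ gives
\[
\pm2\Psi(u)\leq\beta_\pm[u]_R^2+\eps'\|u\|^2+C.
\]
If $u-u^\pm$ belongs to a finite-dimensional subspace $Y$, then $[u]_R^2\leq[u^\pm]_R^2+3\eta_R(Y)\|u\|^2$. For such $u$, Lemma \ref{gap} yields
\begin{equation}\label{energy}
\pm2\Phi(u)\geq c_0\|u^\pm\|^2\pm q(u^\mp)-(3\beta_\pm\eta_R(Y)+\eps')\|u\|^2-C.
\end{equation}
Take $Y=X_0$, in which case $u^\mp=0$.

(c) With $\theta=\theta(x,u)$ we have pointwise
\begin{equation}\label{point}
\theta\,(u^++u^-)(u^+-u^-)\leq\beta_+(u^+)^2+\beta_-(u^-)^2.
\end{equation}
By \eqref{split}, \eqref{hR} and Lemma \ref{small} applied to $|h_R|$,
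\[
\Psi'(u)(u^+-u^-)\leq\beta_+[u^+]_R^2+\beta_-[u^-]_R^2+\bigl((\beta_++\beta_-)\eta_R(X_0)+\eps'\bigr)\|u\|^2+C.
\]
Subtract this from $q(u,u^+-u^-)=q(u^+)-q(u^-)$ and use Lemma \ref{gap}.

(d) Now $Y:=X_-\oplus X_0$ has finite dimension, so \eqref{energy} with the upper signs holds for all $u$. By \eqref{findim},
\[
-2\Phi'(u)u^-\geq-2q(u^-)-(2L\eta_R(Y)+3\eps')\|u\|^2-C.
\]
Add the two inequalities and use $-q(u^-)\geq c_0\|u^-\|^2$.
\end{proof}

For the rest of the section let $k=\dim X_0\geq1$ and $S:=\{\xi\in X_0:\|\xi\|_2=1\}$. We equip $X$ with the norm $\|\cdot\|$. Fix a smooth function $\tau\colon[0,\infty)\to[\frac12,1]$ that equals $\sqrt{1-t}$ on $[0,\frac14]$ and is constant on $[1,\infty)$. For $\rho>0$ and $(\xi,w)\in S\times X$ put
\begin{gather*}
u=U_\rho(\xi,w):=\rho\bigl(\tau(\|w\|_2^2)\,\xi+w\bigr),\\
J^\rho(\xi,w):=\rho^{-2}\Phi(u),\qquad\mu=\mu_\rho(\xi,w):=-2\rho^{-1}\tau'(\|w\|_2^2)\,\Phi'(u)\xi.
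\end{gather*}
Then $J^\rho\in C^1(S\times X)$. With $T:=\Phi'(u)-\mu\la u,\cdot\ra$, the chain rule gives
\begin{equation}\label{der}
\partial_wJ^\rho\,\vp=\rho^{-1}T\vp\quad(\vp\in X),\qquad
\partial_\xi J^\rho\,\zeta=\rho^{-1}\tau(\|w\|_2^2)\,T\zeta\quad(\zeta\in X_0,\ \zeta\perp\xi).
\end{equation}
On $[0,\frac14]$ we have $\tau(t)^2+t=1$ and $-2\tau\tau'=1$. Consequently,
\begin{equation}\label{sphere}
\|u\|_2=\rho\quad\text{and}\quad T\xi=0\qquad\text{if }\|w\|_2\leq\tfrac12.
\end{equation}
In this region $J^\rho$ thus represents $\rho^{-2}\Phi$ on the sphere $\|u\|_2=\rho$, and $\mu$ is the Lagrange multiplier.

\begin{lemma}\label{cyl}
Let $\delta>0$. For all sufficiently large $\rho$ we have, at every $(\xi,w)\in S\times X$,

{\rm(a)} $|\mu_\rho|\leq\delta(1+\|w\|)$;

{\rm(b)} $\pm J^\rho\geq\frac{c_0}4\|w\|^2-\delta$ if $w\in X_\pm$;

{\rm(c)} $\frac{c_0}4\|w\|^2\leq|J^\rho|+|\partial_wJ^\rho\,w^+|+|\partial_wJ^\rho\,w^-|+\delta$.
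\end{lemma}

\begin{proof}
All $\xi\in S$ have the same norm $\|\xi\|=K:=(\lambda_0+b+1)^{1/2}$. In the notation of Lemma \ref{est},
\begin{equation}\label{err}
|\mu|\leq2\sup|\tau'|\,\bigl(\eps(K+\|w\|)+C_\eps\rho^{-1}\bigr),\qquad
\rho^{-2}e(u)\leq\eps(K^2+\|w\|^2)+C_\eps\rho^{-2}.
\end{equation}
We choose first $\eps$ small and then $\rho$ large. This gives (a). Since $u^\pm=\rho w^\pm$, it also gives (b), by Lemma \ref{est} (b).

By \eqref{der}, $\rho^{-2}\Phi'(u)u^\pm=\partial_wJ^\rho\,w^\pm+\mu\|w^\pm\|_2^2$. Moreover, $\mu=0$ unless $\|w\|_2\leq1$. So Lemma \ref{est} (c) or (d) yields
\[
c_0\|w\|^2\leq2|J^\rho|+2|\partial_wJ^\rho\,w^+|+2|\partial_wJ^\rho\,w^-|+2|\mu|+\rho^{-2}e(u).
\]
By \eqref{err}, the last two terms add up to at most $\frac{c_0}2\|w\|^2+2\delta$ for small $\eps$ and large $\rho$. This proves (c).
\end{proof}

\begin{proposition}\label{comp}
Let $0<\delta\leq c_0/40$ and $r:=(8\delta/c_0)^{1/2}<\frac12$, and let $\rho$ be as in Lemma \ref{cyl}. Suppose that $J^\rho$ has a Palais--Smale sequence of type $(c,\xi)$ with $|c|\leq\delta$. Then \eqref{eq} has a solution $(\lambda,u)$ with
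\begin{equation}\label{sol}
|\lambda-\lambda_0|\leq2\delta,\quad\|\Q u\|\leq r\rho,\quad
\rho\sqrt{1-r^2}\leq\|\P u\|_2\leq\|u\|_2\leq\rho,\quad\frac{\P u}{\|\P u\|_2}=\xi.
\end{equation}
If {\rm(SC)} holds, or if {\rm(AC)} holds and $\lambda_0+\gamma+2\delta<0$, then in addition
\begin{equation}\label{sol2}
\|u\|_2=\rho,\qquad\Phi(u)=c\rho^2.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the weak limit.} Let $(\xi_i,w_i)\in M_{n_i}$ be the given sequence, and let $u_i$, $\mu_i$, $T_i$ be the corresponding values of $u$, $\mu$, $T$. The vectors $(0,w_i^\pm)$ are tangent to $M_{n_i}$, so Lemma \ref{cyl} (c) gives
\[
\tfrac{c_0}4\|w_i\|^2\leq2\delta+o(1)(1+\|w_i\|).
\]
Hence $\limsup\|w_i\|\leq r$. For large $i$, \eqref{sphere} applies and $|\mu_i|\leq2\delta$. After passing to a subsequence, $\lambda_0+\mu_i\to\lambda$, and $u_i\to u$ weakly in $H^1$ and a.e. Since $\Q u_i=\rho w_i$ and
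\[
\P u_i=\rho(1-\|w_i\|_2^2)^{1/2}\xi_i\to\P u,
\]
all the relations in \eqref{sol} hold.

The functionals $T_i$ are uniformly bounded on $H^1$. By \eqref{der} and \eqref{sphere}, their restrictions to $H_i:=X_-^{n_i}\oplus X_0\oplus X_+$ tend to $0$ in norm. Therefore
\begin{equation}\label{test}
T_i\vp_i\to0\quad\text{whenever $(\vp_i)$ is bounded in $H^1$ and }\dist(\vp_i,H_i)\to0.
\end{equation}
This applies to every constant sequence. By Remark \ref{basic} (1) and (2), $(\lambda,u)$ solves \eqref{eq}.

Put $v_i:=u_i-u$, so that $v_i\rightharpoonup0$ and $\P v_i\to0$. To get \eqref{sol2} it suffices to prove that $v_i\to0$ in $H^1$.

\emph{Step 2: convergence under {\rm(SC)}.} Let $\vp_i:=v_i^+-v_i^-$. Then $\vp_i\rightharpoonup0$ and $\dist(\vp_i,H_i)=\dist(u^-,X_-^{n_i})\to0$. We have
\[
q(u_i,\vp_i)=q(v_i^+)-q(v_i^-)+o(1),\qquad\mu_i\la u_i,\vp_i\ra\leq2\delta\|\Q v_i\|^2+o(1).
\]
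Use \eqref{split} with $R=R_0$ and write $u_i=(u+\P v_i)+\Q v_i$. By \eqref{weak} and \eqref{hR}, the integrals of $h_R(x,u_i)\vp_i$ and of $\chi_R\theta(x,u_i)(u+\P v_i)\vp_i$ tend to $0$. Estimating the remaining term as in \eqref{point}, we get
\[
\Psi'(u_i)\vp_i\leq\beta_+[v_i^+]_R^2+\beta_-[v_i^-]_R^2+o(1).
\]
By Lemma \ref{gap}, $T_i\vp_i\geq(c_0-2\delta)\|\Q v_i\|^2+o(1)$. Now \eqref{test} gives $v_i\to0$.

\emph{Step 3: convergence under {\rm(AC)}.} Here $\dim X_-<\infty$, so $H_i=H^1$. Also $\lambda+\gamma<0$. We claim that
\begin{equation}\label{vanish}
\sup_{y\in\R^N}\int_{B(y,1)}v_i^2\,dx\to0.
\end{equation}
If not, then along a subsequence $\int_{B(y_i,1)}v_i^2$ stays away from $0$ for some points $y_i$. Necessarily $|y_i|\to\infty$, and we may assume that $u_i(\cdot+y_i)\rightharpoonup z\neq0$ in $H^1$. Apply \eqref{test} to $\vp_i=\vp(\cdot-y_i)$ with $\vp\in C_0^\infty$. The terms containing $V$ and $f-g$ tend to $0$ by \eqref{weak}. Hence
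\[
-\Delta z=\lambda z+g(z),
\]
and $z\in H^2$ because $g(s)/s$ is bounded.

If $N\geq2$, we use the Pohozaev identity. It is obtained by testing with $\psi(x/n)\,x\cdot\nabla z$, where $\psi\in C_0^\infty$ equals $1$ near $0$, and letting $n\to\infty$. It gives the contradiction
\[
0\leq(N-2)\|\nabla z\|_2^2=N\int\bigl(\lambda z^2+2G(z)\bigr)\leq N(\lambda+\gamma)\|z\|_2^2<0.
\]
If $N=1$, the function $(z')^2+\lambda z^2+2G(z)$ is constant and integrable, hence zero. But it is negative at a maximum point of $|z|$. This proves \eqref{vanish}.

By Lions' lemma \cite[Lemma I.1]{Lions}, a bounded sequence in $H^1$ that satisfies \eqref{vanish} tends to $0$ in $L^p$ for $p=2+4/N$. For each $\eps>0$ there is $C$ with $|g(s)-g'(0)s|\leq\eps|s|+C|s|^{p-1}$. Hence $\int(g(u_i)-g'(0)u_i)v_i\to0$. Using \eqref{test} and \eqref{weak} once more, we obtain
\[
o(1)=T_iv_i=\|\nabla v_i\|_2^2-(\lambda+g'(0))\|v_i\|_2^2+o(1).
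\]
Since $\lambda+g'(0)\leq\lambda+\gamma<0$, it follows that $v_i\to0$ in $H^1$.
\end{proof}

\section{Necessary conditions}

Under the sector condition only eigenvalues can be bifurcation points. For $|f|\leq m$ this is part of \cite[Theorem 4.1]{CK}.

\begin{theorem}\label{nec}
Assume \eqref{V}--\eqref{f2} and {\rm(SC)}. If $(\lambda_n,u_n)$ solve \eqref{eq}, $\lambda_n\to\lambda_0$ and $\|u_n\|\to\infty$, then $\|\Q u_n\|/\|u_n\|\to0$. In particular, $\lambda_0$ is an eigenvalue of $\A$.
\end{theorem}

\begin{proof}
We have $\Phi'(u_n)=(\lambda_n-\lambda_0)\la u_n,\cdot\ra$. By Lemma \ref{est} (c), for every $\eps>0$,
\[
c_0\|\Q u_n\|^2\leq(|\lambda_n-\lambda_0|+\eps)\|u_n\|^2+C_\eps.
\]
This gives the limit. Hence $\P u_n\neq0$ for large $n$, and $X_0\neq\{0\}$.
\end{proof}

We next show that the bound on the primitive cannot be relaxed. That bifurcation may fail at a simple eigenvalue close to the essential spectrum was discovered by Stuart \cite[Section 5.2]{Stuart}, and assertion (b) below is an example of this kind.

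\begin{proposition}\label{sharp}
Let $N=1$, let $V\in L^\infty$ have compact support, and let $\lambda_0<0$ be an eigenvalue of $\A$. Let $f(x,s)=g(s)$, where $g$ is odd and satisfies \eqref{g}.

{\rm(a)} If $\lambda_0+\gamma>0$, then $\|u\|_{L^\infty}$ and $\|\P u\|_2$ are bounded on the set of solutions with $\lambda$ near $\lambda_0$. In particular, assertion {\rm(i)} of Theorem \ref{main} fails for small $\eps$.

{\rm(b)} If $\lambda_0+g'(0)>0$, then $u=0$ is the only solution for $\lambda$ near $\lambda_0$.
\end{proposition}

\begin{proof}
Let $V=0$ outside $[-R,R]$, and let $(\lambda,u)$ be a solution. Then $u\in H^2(\R)$, and $|u''|\leq C|u|$ a.e., with $C$ uniform for $\lambda$ near $\lambda_0$. On each of the half-lines $\pm x\geq R$,
\begin{equation}\label{first}
(u')^2+\lambda u^2+2G(u)=0,
\end{equation}
because the left side is constant and integrable there.

(a) There is $s_0>0$ such that $\lambda s_0^2+2G(\pm s_0)>0$ for all $\lambda$ near $\lambda_0$. By \eqref{first}, $|u|\neq s_0$ on the two half-lines. Since $u$ vanishes at infinity, $|u|<s_0$ on them. Then \eqref{first} bounds $u'(R)$, and Gronwall's inequality bounds $u$ on $[-R,R]$. The eigenfunctions for $\lambda_0$ decay exponentially and so are integrable. Thus $\P u$ is bounded too. On the other hand, \eqref{loc} would give $\|\P u\|_2\geq(1-2\eps)\rho$.

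(b) If $\lambda+g'(0)>0$, then $s_0$ can be taken arbitrarily small. So $u=0$ for $|x|\geq R$, and $u\equiv0$ by Gronwall's inequality.
\end{proof}

For the saturable nonlinearity $g(s)=\beta s/(1+s^2)$ with $\beta>0$ we have $\gamma=g'(0)=\sup g(s)/s=\beta$. In the setting of Proposition \ref{sharp}, $\lambda_0$ is therefore a bifurcation point if $\lambda_0+\beta<0$ and is not one if $\lambda_0+\beta>0$. So the upper bound for $\beta_+$ cannot be raised in either (SC) or (PC).

\begin{remark}\label{two}
Without symmetry there may be only two solutions of a given mass, whatever the value of $k$. Take $f(x,s)=\xi(x)$ with $\xi\in S$, and let $|\lambda-\lambda_0|<\dist(\lambda_0,\sigma(\A)\setminus\{\lambda_0\})$. Then \eqref{eq} has no solution if $\lambda=\lambda_0$, and otherwise has the unique solution $\xi/(\lambda_0-\lambda)$. For large $\rho$, exactly two of these have $L^2$ norm $\rho$.
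\end{remark}

\section{Sufficient conditions -- proof of Theorem \ref{main}}

Fix $\eps\in(0,1)$ and let $C_1$ satisfy $\|\cdot\|_{H^1}\leq C_1\|\cdot\|$. Choose $\delta\in(0,c_0/40]$ so small that, with $r=(8\delta/c_0)^{1/2}$,
\[
2\delta\leq\eps,\qquad C_1r\leq\eps,\qquad\sqrt{1-r^2}\geq1-\eps.
\]
Under (AC) we also require $\lambda_0+\gamma+2\delta<0$. Take $\rho_\eps$ such that Lemma \ref{cyl} holds with this $\delta$ for all $\rho\geq\rho_\eps$, and fix such a $\rho$.

By Lemma \ref{cyl} (b), $J^\rho$ satisfies \eqref{saddle} with $c_*=c_0/4$. So the set $Z$ of Proposition \ref{minimax} has at least two elements. To each $(c,\xi)\in Z$, Proposition \ref{comp} assigns a solution $(\lambda,u)$ satisfying \eqref{sol}, and hence \eqref{loc}. This proves (i). Taking $\eps_n\to0$ and $\rho_n\geq\max\{n,\rho_{\eps_n}\}$, we see that $\lambda_0$ is a point of bifurcation from infinity.

Now suppose that (SC) or (AC) holds. Then these solutions also satisfy \eqref{sol2}. This implies \eqref{mass}, since
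\[
|E(u)-\tfrac12\lambda_0\rho^2|=|\Phi(u)|=|c|\rho^2\leq\delta\rho^2.
\]
The pair $(c,\xi)$ can be read off from $u$, namely $c=\Phi(u)/\rho^2$ and $\xi=\P u/\|\P u\|_2$. So different elements of $Z$ give different solutions, and there are at least two.

If $f$ is odd in $s$, then $J^\rho$ is even, and we obtain at least $2k$ solutions. The set of solutions satisfying \eqref{loc} and \eqref{mass} is then invariant under $(\lambda,u)\mapsto(\lambda,-u)$, so it contains at least $k$ pairs. This proves (ii). \qed

\end{document}
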